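\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\V}{\mathcal V}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Breakup of full-suppression superregular breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the carrier frequency where modulation instability has zero gain, femtosecond superregular (SR) breathers form a small full-suppression mode, which simulations have found to be robust. We prove that this mode is nonlinearly unstable and determine what it turns into. After an arbitrary smooth localized perturbation of size $\delta$, it drifts through the family of breather pairs at a constant, explicitly computed rate. Unless two overlap integrals vanish, it either splits into two large breathers or bursts to as much as five times the background amplitude, at a distance of order $1/\delta$. This law holds for the Hirota equation and in weakly nonintegrable cases. For the Hirota equation we also prove that inputs of constant phase, which include those simulated earlier, stay small at all distances. A general input of small energy $\mathcal E$ stays small over a distance of order $1/\mathcal E$, and this order is optimal.
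\end{abstract}

\maketitle

\section{Introduction}
Modulation instability (MI) converts weak disturbances of a continuous wave into large pulses in fibers, water waves and plasmas \cite{MI}. Akhmediev breathers describe this process for periodic disturbances \cite{AB}. For localized ones, Zakharov and Gelash found the superregular (SR) breather, a pair of quasi-Akhmediev breathers that almost cancel each other at the input and then separate \cite{ZG}. It has been observed experimentally \cite{Kibler}. A complementary scenario is driven by the continuous spectrum \cite{BM}.

Higher-order effects change this picture. Liu, Wang, Yang and Yang \cite{LWYY} showed that at one carrier frequency the two breathers have the same group velocity, so that the cancellation persists (see also Ref.~\cite{LRYY}). They attributed this \textit{full-suppression} mode to the vanishing of the linear MI gain, and found it robust in simulations over about twenty propagation units. The gain was later shown to be proportional to the group velocity difference of the pair, for the nonlinear Schr\"odinger equation (NLSE) hierarchy \cite{LYY} and recently for the Sasa--Satsuma equation \cite{LDZ}. Recent simulations at zero gain attribute large waves to inputs of finite amplitude \cite{LLP}.

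These studies rest on exact pairs, linearization and simulations over limited distances. They do not decide whether the mode survives a general small perturbation. Related stability studies concern other Hirota waves \cite{Wshape}, or real perturbations of breathers of the modified Korteweg--de Vries (mKdV) equation, which are stable \cite{AM}.

In this work we answer the question. Theorem~\ref{T1} describes the perturbed mode up to and beyond its breakup, with an error bound. It shows that zero gain does not imply suppression: a generic perturbation produces waves of order one. Theorem~\ref{T2} identifies the exact reduction that protects the inputs used in Ref.~\cite{LWYY}, and extends the integrable simulations reported there to all distances and all smooth envelopes. Theorem~\ref{T3} gives the optimal suppression distance for arbitrary inputs. All results are analytical.

\section{Model and fundamental excitations}
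We consider the higher-order NLSE
\begin{equation}
iu_z+\tfrac12u_{tt}+|u|^2u-i\beta u_{ttt}-i(6+\Delta)\beta|u|^2u_t=0,\qquad\beta>0,\quad\Delta>-6,
\end{equation}
which is the model simulated in Ref.~\cite{LWYY}. The case $\Delta=0$ is the Hirota equation. The zero-gain background is $u_0=ae^{i(q_ft+k_0z)}$, with $q_f=-1/(6\beta)$ and $k_0=-q_f^2/2-\beta q_f^3-\Delta a^2/6$. Set
\[
u=u_0v(x,\tau),\quad m=a\sqrt{1+\Delta/6},\quad x=-m\Big[t+\Big(\frac1{12\beta}+6\beta m^2\Big)z\Big],\quad\tau=\beta m^3z .
\]
Then
\begin{equation}\label{eq}
v_\tau+v_{xxx}+6nv_x=i\sigma nv,\qquad n=|v|^2-1,\qquad\sigma=-\frac{\Delta a^2}{6\beta m^3}.
\end{equation}
The linearization at $v=1$ has no exponential gain for any $\sigma$. For $\sigma=0$, the functions $n$ and $p=v_x$ satisfy the closed system
\begin{equation}\label{np}
n_\tau+n_{xxx}+3(n^2-|p|^2)_x=0,\qquad p_\tau+p_{xxx}+6(np)_x=0,
\end{equation}
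which is a KdV system of Jordan type \cite{Svin}.

We work with smooth fields for which $n,p\in H^\infty=\bigcap_kH^k(\mathbb R)$. Since $n$ is real, the standard energy method \cite{Kato} applies to Eq.~(\ref{eq}). It gives a unique local solution with $v-v(\cdot,0)\in H^\infty$, which continues while $v$ and $v_x$ stay bounded. We write $\|\cdot\|$ for the $L^2$ norm.

For $\sigma=0$ the Lax pair is $\psi_x=U\psi$, $\psi_\tau=[-(4\Lambda^2-4+2n)U+U_1]\psi$, where
\begin{equation}\label{lax}
U=\begin{pmatrix}\Lambda&v\\-\bar v&-\Lambda\end{pmatrix},\qquad
U_1=\begin{pmatrix}v\bar p-\bar vp&-2\Lambda p-p_x\\-2\Lambda\bar p+\bar p_x&\bar vp-v\bar p\end{pmatrix}.
\end{equation}
We recall the Darboux transformation \cite{MS}. A solution $\psi\neq0$ at a point $\Lambda$ with $\rho=\Re\Lambda>0$ gives a new field $v'$:
\begin{equation}\label{dt}
v'=v+4\rho\frac{\psi_1\bar\psi_2}{|\psi|^2},\qquad
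|v'|^2=|v|^2+2\rho\,\partial_x\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}.
\end{equation}
Only the complex line spanned by $\psi$ matters. Solutions at another point $\Lambda'$ are transformed by the matrix $\Lambda'+\bar\Lambda-2\rho\psi\psi^\dagger/|\psi|^2$, whose determinant is $(\Lambda'+\bar\Lambda)(\Lambda'-\Lambda)$. The vector $\psi'=(\bar\psi_2,-\bar\psi_1)^T/|\psi|^2$ solves the problem for $v'$ at $\Lambda$, and the step with $\psi'$ restores $v$. Two steps at different points commute and give
\begin{equation}\label{two}
v''=v+2\sum_{j,l=1}^2\psi_1^{(j)}(M^{-1})_{jl}\overline{\psi_2^{(l)}},\qquad
M_{lj}=\frac{\psi^{(l)\dagger}\psi^{(j)}}{\bar\Lambda_l+\Lambda_j}.
\end{equation}

As in Refs.~\cite{ZG,LWYY}, let $\xi=Re^{i\alpha}$ with $R>1$ and $0<\alpha<\pi/2$, and put
\[
\Lambda=\tfrac12(\xi+1/\xi),\qquad K=\tfrac12(\xi-1/\xi)=\eta_r+i\eta_i .
\]
The SR regime is $R=1+\varepsilon$ with $\varepsilon\ll1$. There $\eta_r\approx\varepsilon\cos\alpha$ is small, whereas $\rho\approx\cos\alpha$ and $\eta_i\approx\sin\alpha$ are not. On the background $v=1$,
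\begin{equation}\label{seed}
\psi=e^{-K(x-4K^2\tau)}\begin{pmatrix}-1-\xi E\\ \xi+E\end{pmatrix},\qquad E=e^\chi,\qquad\chi=y+i\theta=2Kx-8K^3\tau+\text{const}.
\end{equation}
One step gives a quasi-Akhmediev breather, whose peak $1+2\rho$ is reached at $E=-1$. Its center $y=0$ moves with velocity $V=4(\eta_r^2-3\eta_i^2)$. Along the center, $d\theta/d\tau=-16\eta_i|K|^2$, so the breathing period is $L=\pi/(8\eta_i|K|^2)$.

\section{Characteristics of zero-gain SR modes}
An SR pair has $\xi_1=\xi$ and $\xi_2=\bar\xi$. By Eq.~(\ref{seed}), the ratio $E_1/\bar E_2$ is constant, so we can write
\[
E_1=e^\chi,\qquad\bar E_2=-e^{\chi-\Gamma}.
\]
Denote the field (\ref{two}) by $\V(\chi,\Gamma)$ and its peak height by $A(\Gamma)=\sup_\chi|\V(\chi,\Gamma)|$. The two breathers are a distance $|\Re\Gamma|/(2\eta_r)$ apart, and $\Im\Gamma$ is their phase offset from cancellation. The full-suppression mode of Ref.~\cite{LWYY}, given there by $\mu_{1,2}=0$ and $\theta_1+\theta_2=\pi$, is $\Gamma=0$.

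\begin{lemma}\label{L1}
The full-suppression mode is $\V(\chi,0)=1+iB(\chi)$, where
\begin{equation}\label{B}
B=-4\eta_r\eta_i\frac{\eta_r\cos\theta\sinh y+\eta_i\sin\theta\cosh y}{\eta_i^2\cosh^2y+\eta_r^2\cos^2\theta}
=2\partial_x\arctan\frac{\eta_r\cos\theta}{\eta_i\cosh y}
\end{equation}
is the real mKdV breather \cite{Wadati}. Moreover,
\begin{equation}\label{A}
A(0)=\sqrt{1+16\eta_r^2},\qquad A(i\pi)=1+4\rho,\qquad\lim_{|\Re\Gamma|\to\infty}A(\Gamma)=1+2\rho .
\end{equation}
\end{lemma}

\begin{proof}
Drop the scalar factor in Eq.~(\ref{seed}). At $\Gamma=0$,
\[
M_{11},M_{22}=R\Big[\frac{1+|E|^2}{\cos\alpha}\pm\frac{4\Re E}{R+1/R}\Big],\qquad M_{21}=\overline{M_{12}}=\xi(1-E^2).
\]
Insert these in Eq.~(\ref{two}). The real part of $\V-1$ cancels because $|1-E^2|^2=(1+|E|^2)^2-4(\Re E)^2$. What remains is
\begin{align*}
\det M&=4R^2\rho^{-2}e^{2y}(\eta_i^2\cosh^2y+\eta_r^2\cos^2\theta),\\
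(\V-1)\det M&=-16iR^2\rho^{-2}e^{2y}\eta_r\eta_i(\eta_r\cos\theta\sinh y+\eta_i\sin\theta\cosh y),
\end{align*}
which is Eq.~(\ref{B}). The Cauchy--Schwarz inequality gives $|B|\le4\eta_r$, with equality at $\chi=i\pi/2$.

Each step changes the field by at most $2\rho$. For $\Gamma=\chi=i\pi$, both lines are spanned by $(1,1)^T$. The Darboux matrix preserves this line, so each step adds exactly $2\rho$.

Finally, $\V$ is a smooth function of $(E_1,E_2)$ on the product of two Riemann spheres. As $|\Re\Gamma|\to\infty$, the set of values of $(E_1,E_2)$ converges to two spheres, on each of which one $E_j$ is fixed at $0$ or $\infty$. Perform that step first. It gives the constant $-e^{\pm2i\alpha}$ and an invertible Darboux matrix. The other line then takes all values, so the maximum modulus is $1+2\rho$.
\end{proof}

By Eq.~(\ref{B}), $\V=1$ at $(E_1,E_2)=(0,0)$ and $(\infty,\infty)$. Hence $\V-1$ decays exponentially in $|y|$ for every $\Gamma$. The small mode thus belongs to a family of localized states that have the same eigenvalues but very different heights.

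\section{Different breakup scenarios of an identical full-suppression mode}
Our main result says that a perturbation sets the mode in uniform motion along this family. We write $\partial_\chi=\frac12(\partial_y-i\partial_\theta)$.

\begin{theorem}\label{T1}
Fix $R>1$, $0<\alpha<\pi/2$ and $S>0$. There are $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, $|\sigma|\le\delta^2$ and $\theta_0\in\mathbb R$, and let $h\in H^\infty$ be complex with $\|h\|_{H^4}\le1$. Then the solution of Eq.~(\ref{eq}) with
\[
v(x,0)=1+iB(2Kx+i\theta_0)+\delta h(x)
\]
exists for $0\le\tau\le S/\delta$ and satisfies
\begin{equation}\label{law}
\sup_x\big|v(x,\tau)-\V\big(2Kx+\zeta(\tau),\,\Omega\delta\tau\big)\big|\le C\delta^{1/6}.
\end{equation}
Here $\zeta$ is a complex function with $|\dot\zeta+8K^3|\le C\delta$, and
\begin{equation}\label{Om}
\Omega=-16i\eta_r(\eta_r+3i\eta_i)\frac\Lambda K\int\Re h(x)\,B_\chi(2Kx+i\theta_0)\,dx .
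\end{equation}
\end{theorem}

The proof is given in Sec.~\ref{mech}. During one breathing period, $2Kx-8K^3\tau$ takes every value modulo $2\pi i$. Hence, for fixed $s\ge0$,
\begin{equation}
\max_{s/\delta\le\tau\le s/\delta+L}\ \sup_x|v|=A(\Omega s)+O(\delta^{1/6}).
\end{equation}
Since $S$ is arbitrary, Eq.~(\ref{A}) gives three scenarios as $\delta\to0$.

(i) \textit{Splitting}, $\Re\Omega\neq0$. The mode separates into two quasi-Akhmediev breathers with relative velocity $|\Re\Omega|\delta/(2\eta_r)$. The peak height approaches $1+2\rho$.

(ii) \textit{Bursting}, $\Re\Omega=0\ne\Im\Omega$. The peak height reaches $1+4\rho$ at odd multiples of $\tau=\pi/(|\Omega|\delta)$. The small mode returns at even multiples.

(iii) \textit{Persistence}, $\Omega=0$. The mode survives over every fixed multiple of $1/\delta$.

Persistence occurs exactly when
\begin{equation}\label{cond}
\int\Re h\;B_y\,dx=\int\Re h\;B_\theta\,dx=0 .
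\end{equation}
These two conditions are independent, because $B_\chi\sim4(\eta_r/\eta_i)Ke^\chi$ has a rotating phase as $x\to-\infty$. Thus $h\mapsto\Omega$ is a real-linear map onto $\mathbb C$. All three scenarios occur, and splitting occurs for an open dense set of $h$. The scale $1/\delta$ is sharp, since Eq.~(\ref{law}) excludes any breakup for $\delta\tau\ll1$.

As an example, take $h=4\eta_r\cos\theta\sech y$. For small $\varepsilon$ we have $B=-4\eta_r[\sin\theta+O(\varepsilon)]\sech y$. To leading order, this perturbation multiplies the two sidebands of the mode by $1\pm\delta$. The integral in Eq.~(\ref{Om}) equals $4i\eta_r[1+O(\varepsilon)]$, so
\begin{equation}
\Omega=192\,\eta_r^2\cos\alpha\,[1+O(\varepsilon)].
\end{equation}
For the Hirota equation, an arbitrarily small sideband imbalance therefore splits the mode, on the scale $z\approx(192\beta a^3\varepsilon^2\delta\cos^3\alpha)^{-1}$.

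As $\varepsilon\to0$, every Sobolev norm of $B$ tends to zero, while $1+4\rho\to1+4\cos\alpha$. So arbitrarily weak localized inputs reach intensities arbitrarily close to $25a^2$ at zero gain. In the nonintegrable case, for each sufficiently small $\Delta\ne0$, a perturbation of size $\delta=|\sigma|^{1/2}$ destroys the mode.

\section{Robustness of suppression}
In this section $\sigma=0$.

\subsection{Nonideal initial excitations}
The inputs simulated in Ref.~\cite{LWYY} have the form $\delta u=-if(t)\cos(2at\sin\alpha)$, with sech, Lorentzian or Gaussian $f$. They are purely imaginary, and this explains their robustness.

\begin{theorem}\label{T2}
Let $v(x,0)=1+e^{i\varphi}b_0(x)$, with a real constant $\varphi$ and real $b_0\in H^\infty$. Then the solution is global and $\|v-1\|$ is constant.

(a) If $\|b_0\|_{H^1}\le1$, then $\sup_{x,\tau}|v-1|\le C\|b_0\|_{H^1}$ with an absolute constant $C$.

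(b) Let $\varphi=\pm\pi/2$ and $b_0=\varepsilon f(\varepsilon x)\cos Qx$, with real $f\in H^\infty$, $Q>0$ and $0<\varepsilon\le1$. Then $|v-1|\le C\varepsilon$ and $1\le|v|^2\le1+C^2\varepsilon^2$ for all $x$ and $\tau$, where $C$ depends only on $f$ and $Q$.
\end{theorem}

\begin{proof}
The field $1+e^{i\varphi}b$ with real $b$ solves Eq.~(\ref{eq}) exactly when
\[
b_\tau+b_{xxx}+6(2b\cos\varphi+b^2)b_x=0 .
\]
This real Gardner equation has global smooth solutions \cite{Kato}. It conserves $I_0=\int b^2$ and $I_1=\int(b_x^2-4b^3\cos\varphi-b^4)$.

(a) For $\mu=\sup_x|b|$ we have
\[
\mu^4\le I_0\|b_x\|^2\le I_0\big[I_1+(4\mu+\mu^2)I_0\big]\le C\|b_0\|_{H^1}^4(1+\mu+\mu^2).
\]
This gives first $\mu\le C$ and then $\mu\le C\|b_0\|_{H^1}$.

(b) Now $b$ solves the mKdV equation, which also conserves $I_2=\int(b_{xx}^2-10b^2b_x^2+2b^6)$. We combine the invariants in the manner of Ref.~\cite{AM}. With $g=b_{xx}+Q^2b$,
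\[
I=I_2-2Q^2I_1+Q^4I_0=\int(g^2-10b^2b_x^2+2Q^2b^4+2b^6)\,dx .
\]
The input gives $I_0,I_1=O(\varepsilon)$ and $I=O(\varepsilon^3)$. From $\|b_x\|^2\le I_1+I_0^{3/2}\|b_x\|$ we get $\|b_x\|\le C\varepsilon^{1/2}$. Let $P=\sup_x(b_x^2+Q^2b^2)$. Since $(b_x^2+Q^2b^2)_x=2b_xg$, we have $P\le C\varepsilon^{1/2}\|g\|$. Therefore
\[
\|g\|^2\le I+10PI_0\le C\varepsilon^3+C\varepsilon^{3/2}\|g\|.
\]
It follows that $\|g\|\le C\varepsilon^{3/2}$ and $P\le C\varepsilon^2$. Finally, $|v|^2=1+b^2$.
\end{proof}

No restriction is placed on the area of $f$, so the input may contain many SR pairs together with radiation.

\subsection{Arbitrary initial excitations}
We measure a general input by the positive energy $\mathcal E=\int(n^2+|v_x|^2)\,dx$, which is not conserved. Let $\mathcal E_0$ be its initial value.

\begin{theorem}\label{T3}
There are absolute constants $c,C>0$ with the following properties. If $0<\mathcal E_0\le1$, the solution exists for $0\le\tau\le c/\mathcal E_0$ and satisfies $\mathcal E\le C\mathcal E_0$ and $\big||v|^2-1\big|\le C\mathcal E_0^{1/2}$ there. Conversely, there are inputs tending uniformly to $1$, with $\mathcal E_0\to0$, whose peak height at some $\tau\le C/\mathcal E_0$ tends to $3$.
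\end{theorem}

\begin{proof}
Let $\|f\|_{X_\vartheta}=\|(1+|\omega-k^3|)^\vartheta\hat f(k,\omega)\|_{L^2}$. The bilinear estimate for KdV \cite{Bilinear} states that, for some $\vartheta\in(1/2,1)$,
\[
\|(fg)_x\|_{X_{\vartheta-1}}\le C\|f\|_{X_\vartheta}\|g\|_{X_\vartheta}.
\]
Every nonlinear term of Eq.~(\ref{np}) has this form. The contraction argument of Ref.~\cite{Bilinear} therefore gives $c>0$ such that, if $\mathcal E_0\le c$, the system has a unique solution in $X_\vartheta$ on $0\le\tau\le1$, with $\mathcal E\le C\mathcal E_0$. By the Leibniz rule, all higher Sobolev norms stay bounded on the same interval.

The symmetry $(n,p)\mapsto\ell^2(n,p)(\ell x,\ell^3\tau)$ of the system multiplies $\mathcal E$ by $\ell^3$. Taking $\ell^3=c/\mathcal E_0$ gives these bounds for $\tau\le c/\mathcal E_0$. By uniqueness they apply to $(|v|^2-1,v_x)$, so $v$ continues throughout this interval. The pointwise bound follows from
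\[
\|n\|_\infty^2\le\|n\|\,\|n_x\|\le(1+\|n\|_\infty)^{1/2}\mathcal E .
\]

For the converse we use an analog of the singular solitons of complex KdV \cite{Birnir}. Take one breather with $\xi=e^{(1+i)\kappa}$, $\kappa\to0^+$, and $E=e^{2Kx}$ at $\tau=0$. Since $\arg K\to\pi/4$, the spiral $E(x)$ stays away from $-1$, and $|\xi+E|\ge c'(1+|E|)$ for some fixed $c'>0$. The ratio $r=\psi_1/\psi_2$ then satisfies
\[
|r_x|=\frac{2|K(\xi^2-1)E|}{|\xi+E|^2}\le C\kappa^2e^{-2\eta_r|x|}.
\]
Equation (\ref{dt}) gives $|v_x|+|n|\le C|r_x|$. Hence $\mathcal E_0\le C\kappa^3$, and $-v(x,0)=1+O(\kappa)$ uniformly. At $\tau=L/2\le C\kappa^{-3}$ the center has $E=-1$, so the solution $-v$ has peak height $1+2\rho\to3$.
\end{proof}

\section{Mechanism interpretation by nonlinear stability analysis}\label{mech}
We now prove Theorem~\ref{T1}. The perturbation breaks the relation $\Lambda_2=\bar\Lambda_1$ by an amount of order $\delta$. The effect of this mismatch accumulates with distance, while the radiation disperses. We separate the two by using the Darboux transformation as a change of coordinates. This idea comes from stability theory on a zero background \cite{Backlund,AM}, and the eigenvalue variation below is the squared-eigenfunction formula of soliton perturbation theory \cite{KN}.

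\subsection{Darboux coordinates}
The background phase can drift, so we use the Banach algebra $Y$ with norm $\|f\|_Y=\|f\|_\infty+\|f_x\|_{H^3}$. Smoothness of maps is meant in the real sense.

Fix a base point $x_0$. Take $w$ near $1$ in $Y$, $(\Lambda_1,\Lambda_2)$ near $(\Lambda,\bar\Lambda)$, and $\chi_1,\chi_2\in\mathbb C$. Let $\xi_j$ and $K_j$ correspond to $\Lambda_j$. Solve $\psi_x=U\psi$ with potential $w$ and
\begin{equation}\label{data}
\psi^{(j)}(x_0)=\big(-w(x_0)(1+\xi_je^{\chi_j}),\ \xi_j+e^{\chi_j}\big)^T .
\end{equation}
Applying both steps to $w$ defines a field $v=\mathcal D_{x_0}(w;\Lambda_1,\Lambda_2;\chi_1,\chi_2)$. Put
\[
D=\Lambda_1-\bar\Lambda_2,\qquad\Gamma=\chi_1-\bar\chi_2+i\pi .
\]
We call $(1;\Lambda,\bar\Lambda;\chi_1,\chi_2)$ a reference point. Its image is $\V(2K(x-x_0)+\chi_1,\Gamma)$.

\begin{lemma}\label{L2}
Near every reference point, $\mathcal D_{x_0}$ is a smooth local diffeomorphism from $Y\times\mathbb C^4$ to $Y$. Also, $|v|^2=|w|^2+Z_x$, where $Z$ is a smooth $Y$-valued function of the coordinates. At a reference point, the derivative of $D$ along a variation $f\in Y$ of $v$ is
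\begin{equation}\label{dD}
D'[f]=\frac12\int\big(\bar f\,\partial_\chi\V-f\,\partial_\chi\bar\V\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Consider one of the two steps at a reference point. Denote its initial field by $w$, its final field by $v$, and its parameters by $\Lambda,K,\chi$. By Eq.~(\ref{seed}) and the invertibility of the Darboux matrix, $\psi=\phi_++\phi_-$. Here $\phi_+=\partial_\chi\psi$, and $e^{\mp Kx}\phi_\pm$ converge exponentially to nonzero limits at both ends.

We may thus write $\psi=\gamma\mathbf e$, where $|\mathbf e|=1$ and $|\gamma|$ is comparable to $e^{\eta_r|x|}$. We choose the phase of $\gamma$ so that $\mathbf e$ and $\gamma_x/\gamma$ converge exponentially, with all derivatives. Nearby lines are spanned by $\mathbf e+g\mathbf e^\perp$, with $g\in Y$ and $\mathbf e^\perp=(-\bar e_2,\bar e_1)^T$. The equation $\psi_x=U\psi$ becomes a Riccati equation for $g$. It is the zero set of a polynomial map into $Y_-=\{f\in L^\infty:f_x\in H^2\}$, whose linearization is
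\begin{equation}\label{lin}
\gamma^{-2}\big[(\gamma^2g)_x+2\psi_1\psi_2\,d\Lambda+\psi_2^2\,dw+\psi_1^2\,d\bar w\big].
\end{equation}

\textit{Forward step.} The solutions of $\gamma^{-2}(\gamma^2g)_x=f\in Y_-$ are $g=\gamma^{-2}(\text{const}+\int_{x_0}^x\gamma^2f)$. The integral kernel decays exponentially, so $g$ is bounded. The derivative $g_x$ solves the same equation with a right side in $H^2$, so $g_x\in H^3$ by Young's inequality. Hence $g\mapsto(f,g(x_0))$ is an isomorphism from $Y$ to $Y_-\times\mathbb C$. By the implicit function theorem, the line depends smoothly on $w$, $\Lambda$ and its value at $x_0$. By Eq.~(\ref{dt}), so do $v$ and $Z$.

\textit{Backward step.} Apply Eq.~(\ref{lin}) to $(v,\psi')$, which replaces $\gamma$ by $1/\gamma$. The operator $g\mapsto\gamma^2(\gamma^{-2}g)_x$ is injective on $Y$. Integrating from $\pm\infty$ shows, as before, that its range is $\{f\in Y_-:\int\gamma^{-2}f=0\}$. The implicit function theorem therefore determines both the line and $\Lambda$ from $v$, provided that $J=\int\psi_1'\psi_2'\,dx\ne0$. In that case
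\begin{equation}\label{dL}
d\Lambda=-\frac1{2J}\int\big(\psi_2'^2\,dv+\psi_1'^2\,d\bar v\big)\,dx .
\end{equation}
Let $W=\det(\psi,\phi_+)$, a constant. From $U+U^\dagger=2\rho\,\mathrm{diag}(1,-1)$ we obtain
\[
\partial_x\frac{\psi^\dagger\phi_+}{|\psi|^2}=4\rho W\psi_1'\psi_2' .
\]
The quotient tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Thus $4\rho WJ=1$, and $J\ne0$.

The forward and backward maps are mutually inverse, so each step is a local diffeomorphism. Between the steps, the value of the second line at $x_0$ is transformed by an invertible matrix that depends smoothly on the other coordinates. Hence $\mathcal D_{x_0}$ is a local diffeomorphism.

Differentiating Eq.~(\ref{dt}) gives $\partial_\chi v=-4\rho W\psi_1'^2$ and $\partial_\chi\bar v=4\rho W\psi_2'^2$. For the last step, Eq.~(\ref{dL}) therefore reads
\[
\Lambda_j'[f]=\frac12\int\big(\bar f\,\partial_{\chi_j}v-f\,\partial_{\chi_j}\bar v\big)\,dx .
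\]
The steps commute, so this holds for $j=1,2$. At fixed $\Gamma$, the derivative of $\V$ with respect to $\chi$ is given by $\partial_{\chi_1}+\partial_{\bar\chi_2}$. Equation (\ref{dD}) follows.
\end{proof}

\subsection{Integrable and nonintegrable cases}
\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\Omega_0$ bound $|\Omega|$ for all admissible $h$ and $\theta_0$. The reference points with $|\Re\chi_1|\le1$ and $|\Gamma|\le\Omega_0S+1$ form a compact set modulo $2\pi i$. By Lemma~\ref{L2}, this set has a neighborhood $\mathcal U$ of fixed width on which $\mathcal D_{x_0}$, its local inverses and $Z$ have two bounded derivatives. By translation invariance, the bounds do not depend on $x_0$.

At $\tau=0$, take $x_0=0$. The coordinates of the input are within $C\delta$ of the reference point with $\chi_1=i\theta_0$ and $\Gamma=0$. Continue them along the solution, and move the base point according to
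\[
\dot x_0=4\Re(K_1^3)/\Re K_1 .
\]
Moving the base point changes only the $\chi_j$. We work on the maximal initial subinterval of $[0,S/\delta]$ on which the solution exists and the coordinates stay in $\mathcal U$. All constants depend only on $R$, $\alpha$ and $S$.

\textit{Step 1: equations for the coordinates.} Put $\tilde n=|w|^2-1=n-Z_x$ and $\tilde p=w_x$. Repeated differentiation of the Riccati equations shows that both lie in $H^\infty$.

The Darboux transformation commutes with the integrable flow. Under that flow $w$ solves Eq.~(\ref{eq}) with $\sigma=0$, the $\Lambda_j$ are fixed, and the lines follow the Lax pair. The remaining term $i\sigma nv$ is $O(|\sigma|)$ in $Y$ and does not change $n$. By the chain rule,
\begin{equation}\label{weq}
\|w_\tau+w_{xxx}+6\tilde nw_x\|_Y\le C|\sigma|,\qquad|\dot\Lambda_j|\le C|\sigma|,
\end{equation}
and $(\tilde n,\tilde p)$ solves Eq.~(\ref{np}) with a forcing that is $O(|\sigma|)$ in $H^3$. Define
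\[
N=\big(\|\tilde n\|^2+\|\tilde p\|_{H^3}^2\big)^{1/2},\qquad\nu=\|\tilde n\|_\infty+\sum_{k=0}^2\|\partial_x^k\tilde p\|_\infty .
\]
Since $\tilde n_x=2\Re(\bar w\tilde p)$, we have $\|\tilde n\|_{H^4}+\nu\le CN$.

In the variables $(\psi_1/w,\psi_2)$, both Lax matrices differ by $O(\nu)$ from their values at $w=1$. By Eq.~(\ref{data}), $\chi_j$ is a smooth coordinate of the line in these variables, and $\Re\chi_j$ is bounded in $\mathcal U$. Comparison with Eq.~(\ref{seed}) gives
\begin{equation}\label{chi}
\dot\chi_j=2K_j\dot x_0-8K_j^3+O(\nu+|\sigma|).
\end{equation}

\textit{Step 2: the radiation.} Initially $\|w-1\|_Y\le C\delta$. Also $\tilde n=(|v|^2-|v_*|^2)-(Z-Z_*)_x$, where the star denotes the unperturbed mode. Hence $N(0)\le C\delta$.

We estimate $N$ by the energy method. In the equation for $\partial_x^k\tilde p$ with $k\le3$, integrate the term $\tilde n\,\partial_x^{k+1}\tilde p$ by parts. The other nonlinear terms are products $\partial_x^i\tilde n_x\,\partial_x^j\tilde p$ with $i+j\le3$. Their $L^2$ norms are at most $C(\|\tilde n_x\|_\infty\|\tilde p\|_{H^3}+\|\tilde p\|_\infty\|\tilde n_x\|_{H^3})\le C\nu N$. The nonlinear contribution to $\frac d{d\tau}\|\tilde n\|^2$ is $6\int\tilde n(|\tilde p|^2)_x=O(\nu N^2)$. Thus
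\begin{equation}\label{en}
\dot N\le C\nu N+C|\sigma| .
\end{equation}
The Airy group satisfies the Strichartz estimate $\|e^{-\tau\partial_x^3}f\|_{L^6_\tau L^\infty_x}\le C\|f\|$ \cite{Strichartz}. The nonlinear terms in Eq.~(\ref{np}) are $O(N^2)$ in $H^2$, so Duhamel's formula gives
\begin{equation}\label{str}
\|\nu\|_{L^6(0,\tau)}\le CN(0)+C\int_0^\tau(N^2+|\sigma|)\,d\tau' .
\end{equation}

As long as $\int_0^\tau\nu\le1$, Eq.~(\ref{en}) gives $N\le C\delta$, because $|\sigma|\tau\le S\delta$. Equation (\ref{str}) then gives $\|\nu\|_{L^6}\le C\delta$, and H\"older's inequality gives
\begin{equation}\label{nu}
\int_0^\tau\nu\,d\tau'\le C\delta\tau^{5/6}\le C\delta^{1/6}.
\end{equation}
For small $\delta$ this is less than $1$, so these bounds hold on the whole interval. Integrating Eq.~(\ref{weq}) now yields $\|w-1\|_Y\le C\delta^{1/6}$ and $|\Lambda_1-\Lambda|+|\Lambda_2-\bar\Lambda|\le C\delta$. Consequently
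\begin{equation}\label{close}
\big\|v-\V(2K(x-x_0)+\chi_1,\Gamma)\big\|_Y\le C\delta^{1/6}.
\end{equation}

\textit{Step 3: the phases.} By the choice of $\dot x_0$, Eqs.~(\ref{chi}) and (\ref{nu}) give $\Re\chi_1=O(\delta^{1/6})$. Since $K_j^2=\Lambda_j^2-1$, we have $K_1-\bar K_2=(\Lambda/K)D+O(\delta^2)$. Also $\dot x_0=V+O(\delta)$ and $2V-24K^2=-16\eta_r(\eta_r+3i\eta_i)$. Subtract the conjugate of Eq.~(\ref{chi}) for $j=2$ from the equation for $j=1$. This gives
\begin{equation}\label{Gam}
\dot\Gamma=-16\eta_r(\eta_r+3i\eta_i)\frac\Lambda KD+O(\nu+\delta^2).
\end{equation}
In particular, $\dot\Gamma=O(\delta)$.

\textit{Step 4: the eigenvalue mismatch.} At $\Gamma=0$ we have $\partial_\chi\V=iB_\chi=-\partial_\chi\bar\V$. So Eq.~(\ref{dD}) gives
\begin{equation}\label{D0}
D(0)=i\delta\int\Re h\;B_\chi\,dx+O(\delta^2).
\end{equation}
If $\sigma=0$, then $D$ is constant. In general, Eq.~(\ref{dD}) with $f=i\sigma nv$, together with Eq.~(\ref{close}), gives
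\[
\dot D=-\frac{i\sigma}4F_\chi(\chi_1,\Gamma)+O(|\sigma|\delta^{1/6}),\qquad
F(\chi,\Gamma)=\int\big(|\V(2Kx+\chi,\Gamma)|^2-1\big)^2dx .
\]
The first term averages out. Indeed, translation invariance gives $KF_\chi+\bar KF_{\bar\chi}=0$, so Eq.~(\ref{chi}) implies
\[
\frac d{d\tau}F(\chi_1,\Gamma)=-8K(K^2-\bar K^2)F_\chi+O(\delta).
\]
The coefficient is nonzero, and $F$ is bounded in $\mathcal U$. Hence $\int_0^\tau F_\chi\,d\tau'=O(1)$, and $D(\tau)=D(0)+O(\delta^{7/6})$.

\textit{Step 5: conclusion.} Insert the last estimate and Eq.~(\ref{D0}) into Eq.~(\ref{Gam}), and integrate using Eq.~(\ref{nu}). The result is
\[
\Gamma=\Omega\delta\tau+O(\delta^{1/6}),
\]
with $\Omega$ as in Eq.~(\ref{Om}). For small $\delta$, all coordinates therefore stay a fixed distance inside $\mathcal U$, and $v$ stays bounded in $Y$. The solution and its coordinates continue up to $\tau=S/\delta$. Finally, put $\zeta=\chi_1-2Kx_0$. Equation (\ref{chi}) gives $\dot\zeta=-8K^3+O(\delta)$, and Eq.~(\ref{close}) gives Eq.~(\ref{law}).
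\end{proof}

\section{Conclusions}
The full-suppression SR mode is a real mKdV breather in quadrature with the pump. In the Hirota equation, an exact reduction keeps it small at all distances, together with every other small input of constant phase. Zero MI gain does not provide such protection. Any sufficiently small perturbation in a direction that violates Eq.~(\ref{cond}) makes the mode split or burst at a distance of order $1/\delta$, according to Eqs.~(\ref{law}) and (\ref{Om}). For general inputs, zero gain guarantees suppression over a distance of order $1/\mathcal E_0$ and no longer.

The breakup law has been proved for one SR pair and for $|\sigma|\le\delta^2$. Several interacting pairs, the limit $\delta\to0$ at fixed $\Delta\neq0$, and the self-frequency shift are not covered here.

\end{document}
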